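# The trade-off between interaction distance and the efficiency of variational state preparation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shallow variational circuits, such as the Quantum Approximate Optimization Algorithm (QAOA), are widely used to prepare many-body states. Numerical work on non-integrable Ising chains has tied their error to the interaction distance $D_\mathcal F$ of the target, which measures how far its entanglement spectrum is from that of free fermions. Here we replace this correlation by an inequality. For every target and all angles, the fidelity at depth $p$ obeys $f\le C\sqrt p\,(1-D_\mathcal F)$, and this trade-off is optimal up to a polylogarithmic factor in the number of spins $N$. In particular, the three-step Ising protocol exactly prepares certain gapped ground states with $D_\mathcal F\to1$ at depth far below $N/2$. We disprove the conjectured bound $D_\mathcal F\le3-2\sqrt2$: the maximum is $1-\Theta(N^{-1/2})$, and the supremum is exactly $1-1/e$ if the number of modes is unrestricted. Finally, we show that $\sqrt{1-f}\ge D_\mathcal F-\Lambda$, where $\Lambda$ is an explicit weighted sum of the non-Gaussian angles.

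## I. Introduction

The Quantum Approximate Optimization Algorithm (QAOA) [1] builds a trial state from a few alternating global pulses, whose durations are tuned classically. Besides its use in combinatorial optimization, it can prepare ground states of quantum spin chains [2]. A basic question is which property of the target decides how many layers are needed.

Much is now known for the transverse-field Ising ring, where the dynamics reduces to independent pseudospins [3]. Viewing this reduction as quantum signal processing has determined the optimal zero-field energy at each depth [4,5]. Exact preparation with $N/2$ layers at any transverse field, conjectured in Ref. [2], has also been proved [6]. The reduction is lost once a longitudinal field is present.

For that case, Matos, Johri and Papić [7] proposed the interaction distance $D_\mathcal F$ [8] as the relevant property. On rings of eight or nine spins, they found that the optimized infidelity correlates with $D_\mathcal F$. They also observed optimal longitudinal angles near multiples of $\pi/2$, and argued heuristically that the output is then almost Gaussian. They drew two conclusions: a larger $D_\mathcal F$ requires a greater depth, and the protocol cannot reach ground states far from the Gaussian manifold.

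To our knowledge, neither conclusion has been given a rigorous form. Recent lower bounds on the number of non-Gaussian gates [9,10] use measures tied to a fixed set of fermion operators, whereas $D_\mathcal F$ is invariant under all unitaries on either side of the cut. Even the range of $D_\mathcal F$ has been unsettled. On the evidence of flat spectra and searches at low rank, it was conjectured never to exceed $3-2\sqrt2\approx0.17$ [11].

In this paper we determine, up to a polylogarithmic factor, the largest interaction distance compatible with a given depth and fidelity. This makes the first conclusion precise: the depth must grow as $(1-D_\mathcal F)^{-2}$, and the exponent is optimal. It also shows that the second conclusion fails for general gapped ground states, and we identify a condition on the angles under which it holds. Our extremal states are superpositions of very different amounts of entanglement, an idea we take from work on entanglement spread and embezzlement [12,13].

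Secs. II and III introduce the protocol and the interaction distance. The trade-off is stated in Sec. IV, and its optimality is proved in Sec. V. Sec. VI treats small longitudinal angles, and Sec. VII gives our conclusions. The Appendices determine the range of $D_\mathcal F$.

## II. Quantum Approximate Optimization Algorithm

We take a ring with an even number $N\ge4$ of spins and the three-step protocol of Ref. [7],

$$H_1=-\sum_xZ_x,\qquad H_2=-\sum_xX_x,\qquad H_3=-\sum_xZ_xZ_{x+1}.$$

The trial state is

$$|\psi(\boldsymbol\theta)\rangle=U_p\cdots U_1|{\to\cdots\to}\rangle,\qquad U_j=e^{-i\theta_{j,1}H_1}e^{-i\theta_{j,2}H_2}e^{-i\theta_{j,3}H_3}.\tag{1}$$

For a target $\psi$, the fidelity is $f=|\langle\psi|\psi(\boldsymbol\theta)\rangle|^2$, and $f_p(\psi)$ is its maximum over the angles. Entanglement always refers to the half ring $A=\{1,\dots,N/2\}$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

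Each layer contains two gates that cross a cut, each of operator Schmidt rank at most two. The state (1) therefore has Schmidt rank at most $4^p$.

Gates outside the backward light cones of the crossing gates can be moved to the end of the circuit, where they do not affect the entanglement spectrum. Since the $ZZ$ gates of a layer commute, the remaining single-site gates of layer $j$ act on at most $p-j$ sites on each side of each cut. The full cones cover $p$ sites on each side. At fixed angles, the spectrum is thus the same for all $N\ge4p$.

We use the Majorana operators $a_x=Z_x\prod_{y<x}X_y$ and $b_x=Y_x\prod_{y<x}X_y$. In the sector where $\prod_xX_x=\Pi=\pm1$, we extend them by $a_{x+N}=-\Pi a_x$ and $b_{x+N}=-\Pi b_x$. The Onsager generators [14]

$$G_r=\sum_{x=1}^N ib_xa_{x+r}$$

include $G_0=H_2$ and $G_1=-H_3$. Conjugation by $e^{i\alpha G_r}$ acts as

$$b_x\mapsto\cos2\alpha\;b_x+\sin2\alpha\;a_{x+r},\qquad a_{x+r}\mapsto\cos2\alpha\;a_{x+r}-\sin2\alpha\;b_x.\tag{2}$$

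For $\alpha=\pi/4$ it maps $G_s$ to $G_{2r-s}$. Hence $K=e^{i\pi G_1/4}e^{i\pi G_0/4}$ satisfies $KG_sK^{-1}=G_{s+2}$. For even $t$,

$$V_t(\alpha)\equiv e^{i\alpha G_{-t}}e^{i\alpha G_t}=K^{-t/2}e^{i\alpha H_2}K^{t}e^{i\alpha H_2}K^{-t/2}\tag{3}$$

is a circuit of $2t$ layers with no longitudinal pulses.

We also need the pseudospin picture [3–5]. For $\Pi=1$, the fermion $d_x=(b_x-ia_{x+1})/2$ counts domain walls, since $d_x^\dagger d_x=(1-Z_xZ_{x+1})/2$. Its momenta $k$ are the odd multiples of $\pi/N$. For $0<k<\pi$, let $\tau^z=\pm1$ mean that the modes $\pm k$ are both filled or both empty. Up to constants,

$$H_3=2\tau^z,\qquad H_2=-2O\tau^zO^{-1},\qquad O=e^{-ik\tau^y/2},$$

and the initial state is $O|\text{filled}\rangle$. As $O^{-1}=\tau^zO\tau^z$, a circuit of $r$ layers without $H_1$ gives $2r+1$ factors $O$ separated by arbitrary $\tau^z$ rotations.

Let $g$ be an odd polynomial of degree at most $2r+1$, with $|g|\le1$ on $[-1,1]$ and $|g|\ge1$ on the rest of the real axis. By Theorems 3 and 4 of Ref. [15], the rotations can be chosen so that the first diagonal entry of this product is $g(\cos\frac k2)$, up to a phase. The pairs are then filled independently with probabilities

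$$n_k=|g(\cos\tfrac k2)|^2,\tag{4}$$

using angles that do not depend on $N$.

## III. Interaction distance

A free spectrum with $M$ modes is the list of probabilities

$$\sigma(\mathbf n)=\prod_{j=1}^Mq_j^{n_j}(1-q_j)^{1-n_j},\qquad n_j\in\{0,1\},\quad0\le q_j\le\tfrac12.$$

When $\mathbf n$ is drawn from $\sigma$, the entanglement energy is a sum of independent terms,

$$\mathcal E=-\ln\sigma(\mathbf n)=\mathcal E_0+\sum_j\epsilon_jn_j,\qquad\epsilon_j=\ln\frac{1-q_j}{q_j}.\tag{5}$$

Here $\mathcal E_0\ge0$, $\epsilon_j\ge0$ and $q_j\le e^{-\epsilon_j}$. Modes with $q_j=0$ are omitted.

For nonnegative lists $\rho,\sigma$, padded with zeros, let $\Omega(\rho,\sigma)$ be the maximum of $\sum_k\min(\rho_k,\sigma_k)$ over all pairings of their entries. It is attained when both lists are in decreasing order. If $\rho$ is the spectrum of the reduced density matrix, the interaction distance [8] is given by

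$$1-D_\mathcal F=\max_{\sigma\ \text{free}}\Omega(\rho,\sigma).$$

As in Ref. [7], the number of modes is linear in the system size. Our results hold for any choice $N/2\le M\le N$. We write $D_\mathcal F^\infty$ for the infimum over all $M$.

A pure Gaussian state has a free spectrum with $N/2$ modes [16]. If $\Gamma$ is its Majorana covariance matrix, the block within $A$ has singular values $1-2q_j$, each occurring twice. The block connecting $A$ to its complement has singular values $2\sqrt{q_j(1-q_j)}$, also each twice.

**Theorem 1.** *The largest interaction distance on the ring satisfies*

$$1-\frac C{\sqrt N}\le\max_\psi D_\mathcal F(\psi)\le1-\frac c{\sqrt N}.$$

*The supremum of $D_\mathcal F^\infty$ over all spectra of finite rank is $1-1/e$.*

The bound $3-2\sqrt2$ thus fails in either convention. The upper bound on $\max D_\mathcal F$ is the case $m=N/2$ of the next lemma. The other claims are proved in Appendices A and B.

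**Lemma 1.** *If a normalized spectrum $\rho$ has rank at most $2^m$, with $m\ge1$, then some free $\sigma$ with at most $m$ modes has $\Omega(\rho,\sigma)\ge c/\sqrt m$.*

*Proof.* Let $\mu_b$ be the weight of $\rho$ in bin $b$, meaning the values in $[2^{-b},2^{1-b})$. The flat spectrum of rank $2^m$ is free and has overlap at least $\sum_{b>m}\mu_b$. We may therefore assume that the bins $0,\dots,m$ carry weight at least $1/2$.

For an integer $s\in[0,m]$, let $r$ be the largest multiple of three not exceeding $\min(s,m-s)$. Put $h=\log_23-\frac23<1$. Take $r$ modes with $q=1/3$ and $\lfloor s-rh\rfloor$ modes with $q=1/2$, at most $m$ in total.

The entries of $\sigma$ with $r/3+i$ of the first $r$ modes occupied lie in bin $s+i$. By Stirling's formula, their total weight is at least $c/\sqrt m$ when $|i|\le\sqrt r/3$. Call this range of bins the window of $s$. Pairing entries within each bin gives

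$$\Omega\ge\frac12\sum_{b\in\text{window}}\min\Big(\mu_b,\frac c{\sqrt m}\Big)\ge\frac12\min\Big(\sum_{b\in\text{window}}\mu_b,\frac c{\sqrt m}\Big).$$

The bins at distance between $j^2$ and $(j+1)^2$ from the nearer end of $[0,m]$ are covered by a bounded number of windows. Hence $C\sqrt m$ windows cover all of $[0,m]$, and one of them has weight at least $c/\sqrt m$. ∎

For bounds in the other direction, we order $\rho$ decreasingly and define

$$F(\ell)=\sum_{k\le e^\ell}\rho_k.$$

By the Eckart–Young theorem, $F(\ell)$ is the largest fidelity of the state with a unit vector of Schmidt rank at most $e^\ell$. Likewise, $1-F(\ell)$ is its smallest squared distance from any vector of such rank.

**Lemma 2.** *Let $\rho$ have rank at most $4^p$, where $p\ge\ln^2N$. For $0\le f\le1$ and every free $\sigma$ with at most $N$ modes,*

$$\Omega(f\rho,\sigma)\le f\,\sup_\ell\big[F(\ell+C\sqrt p\ln N)-F(\ell)\big]+\frac7N.$$

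*Proof.* The modes with $q_j<N^{-2}$ are all empty, except with probability $1/N$. Drop their terms from the sum in Eq. (5), and let $y$ be the mean of what remains. The remaining $\epsilon_j$ are at most $2\ln N$, so the variance is at most $2y\ln N$. Bernstein's inequality gives

$$\Pr(|\mathcal E-y|>w)\le3/N,\qquad w=C(\sqrt y\ln N+\ln^2N).$$

It follows that $\sigma$ has weight at most $3/N$ at indices $k>e^{y+w}$. At indices $k\le e^{y-2w}$ it has weight at most $3/N+e^{-w}\le4/N$. Therefore

$$\Omega(f\rho,\sigma)\le f\,[F(y+w)-F(y-2w)]+7/N.$$

The bracket vanishes unless $y-2w<p\ln4$. In that case $y\le Cp$, and so $3w\le C\sqrt p\ln N$. ∎

## IV. Relation between QAOA and interaction distance

We now state our main result.

**Theorem 2.** *(a) For every target $\psi$ and every $p\ge1$,*

$$1-D_\mathcal F(\psi)\ \ge\ c\left(\frac{f_p(\psi)}{\sqrt p}+\frac1{\sqrt N}\right).\tag{6}$$

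*(b) For every $1\le p\le N/2$, there is a state $\Psi$ of the form (1), with at most one nonzero longitudinal angle, such that*

$$1-D_\mathcal F(\Psi)\le\frac{C\ln^4N}{\sqrt p}.\tag{7}$$

*(c) For every $1\le p\le N/2$ and $0\le f\le1$, there is a target with $f_p(\psi)\ge f$ and*

$$1-D_\mathcal F(\psi)\le C\left(\frac{f\ln^4N}{\sqrt p}+\frac1{\sqrt N}\right).\tag{8}$$

*Proof of (a).* Put $m=\min(2p,N/2)$. The trial state has Schmidt rank at most $2^m$, so the $2^m$ largest eigenvalues of the target have total weight $\omega\ge f_p$. Normalize them to a spectrum $\tilde\rho$. Since $\min(\omega\tilde\rho_k,\sigma_k)\ge\omega\min(\tilde\rho_k,\sigma_k)$, Lemma 1 gives $1-D_\mathcal F\ge cf_p/\sqrt p$. Applied to the whole spectrum, it gives $1-D_\mathcal F\ge c/\sqrt N$. Averaging the two bounds proves Eq. (6). ∎

Parts (b) and (c) are proved in Sec. V. Part (a) uses only that each layer multiplies the Schmidt rank by a bounded factor. It therefore holds, with other constants, for the three-spin and cluster protocols of Ref. [7].

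By Eq. (6), reaching fidelity $f$ requires

$$p\ge\frac{c\,f^2}{(1-D_\mathcal F)^2}.$$

Conversely, take $N=2p$ in Eq. (7). For $\delta\le1/2$, some state with $D_\mathcal F\ge1-\delta$ is then prepared exactly at depth $C\delta^{-2}\ln^8(1/\delta)$. The exponent two is optimal.

Below this threshold, $D_\mathcal F$ alone does not limit the fidelity. Scaling the angles of $\Psi$ continuously to zero produces every smaller value of $D_\mathcal F$, always with $f_p=1$. Each of these states is the unique ground state of $UH_2U^\dagger$, where $U$ is its circuit. This Hamiltonian is translation invariant, has gap two, and has terms acting on at most $2p+1$ consecutive sites. For $p=\lceil\ln^9N\rceil$ we obtain gapped ground states that are prepared exactly and have $D_\mathcal F\to1$.

A small $D_\mathcal F$ does not guarantee success either. For $u\le N/4$, the Gaussian state $K^u|{\to\cdots\to}\rangle$ has $4u$ Majorana pairs crossing the cuts. Its spectrum is flat with rank $4^u$, so $D_\mathcal F=0$ while $f_p\le4^{p-u}$.

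## V. Preparing states far from the Gaussian manifold

In this section we prove Theorem 2(b) and (c). The circuit first creates a few delocalized domain walls. It then generates an amount of entanglement that depends on their positions. The resulting spectrum is spread over a range of $\ln k$ almost linear in $p$, whereas by Lemma 2 a free spectrum covers a range of only about $\sqrt p$.

We may assume $p\ge C\ln^8N$ with $C$ large, since otherwise the initial product state satisfies Eq. (7). Let $t$ be the largest even integer not exceeding $p/12$. Let $\xi=\lfloor t/(C_0\ln t)\rfloor$, with $C_0\ge1$ fixed below. The circuit has three stages.

1. Apply the $\xi-1$ layers that realize Eq. (4) for $g(z)=z\,[\mathsf U_{\xi-1}(z)/\xi]^2$. Here $\mathsf U_{\xi-1}$ is the Chebyshev polynomial of the second kind, so $g$ meets the conditions of Sec. II. Call the result $\Phi$.
2. Apply $e^{-i\pi H_1/4}e^{-i\pi H_2/4}$, which maps each $Z_x$ to $X_x$. It merges into the last layer of stage 1.
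3. Apply $V=V_t(\pi/8)$ from Eq. (3).

This takes at most $3t\le p/4$ layers, and the remaining angles are zero. By the light-cone property, we may compute the spectrum on a ring of $12t$ sites. We do so from now on, and put $I=\{5t+1,\dots,6t\}$ and $I'=I+6t$.

Let $\alpha_s$ be the amplitudes of $\Phi$ in the $Z$ basis, where $s_x=\pm1$, and let $|s\rangle_X$ be the product state with $X_x=s_x$. Absorbing phases into these states, the output is

$$\Psi=\sum_s\alpha_s\Psi_s,\qquad\Psi_s=V|s\rangle_X.\tag{9}$$

The $\Psi_s$ are orthonormal. Probabilities of configurations refer to the distribution $|\alpha_s|^2$, and $W=\{x:s_x\ne s_{x+1}\}$ is the set of walls.

*The domain walls.* Eq. (4) gives

$$n_k=\cos^2\frac k2\left[\frac{\sin(\xi k/2)}{\xi\sin(k/2)}\right]^4.$$

Thus $n_k\ge c$ for $|k|\le\pi/\xi$, and $n_k\le\min\{1,(\pi/\xi k)^4\}$ for $|k|\le\pi$. Averaging $n_k$ and $k^2n_k$ over the momenta yields

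$$\frac c\xi\le\bar n\equiv\|d_x\Phi\|^2\le\frac C\xi,\qquad\|(d_{x+1}-d_x)\Phi\|^2\le\frac C{\xi^3}.\tag{10}$$

We fix $C_0$ so that $\bar nt\ge2\ln t$. Then also $\bar nt\le C\ln t$.

Pairs are filled independently, so $\mathbb E\,e^{|W|/2}\le e^{12t\bar n}$. Markov's inequality gives

$$\Pr(|W|>J)\le1/t\quad\text{for some }J\le C\ln t.\tag{11}$$

Next let $\Gamma$ be the covariance matrix in $\Phi$ of the $2t$ operators $b_x,a_{x+1}$ with $x\in I$. Let $\Gamma_0$ be the corresponding matrix for the state without walls, and put $B=(\Gamma+\Gamma_0)/2$. By Wick's theorem, the probability of no wall in $I$ is $|\mathrm{Pf}\,B|=\det(B^TB)^{1/4}$. Since $\|\Gamma\|\le1$ and $\mathrm{Tr}\,\Gamma_0^T\Gamma=2t(1-2\bar n)$, we have $\mathrm{Tr}\,B^TB\le2t(1-\bar n)$. The inequality of arithmetic and geometric means now gives

$$\Pr(W\cap I=\emptyset)\le(1-\bar n)^{t/2}\le1/t.\tag{12}$$

*The entanglement of one configuration.* Each $\Psi_s$ is Gaussian. As $V$ couples only Majoranas whose sites agree modulo $t$, the covariance matrix splits into $t$ rings of twelve sites. Label the sites of one such ring by consecutive integers, with a cut between $0$ and $1$.

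We write a covariance matrix as a two-form, so that $|s\rangle_X$ corresponds to $\sum_js_j\,a_j\wedge b_j$. By Eq. (2), the first factor of $V$ turns this into

$$\frac12\sum_js_j\,(a_j-b_{j-1})\wedge(b_j+a_{j+1}).$$

In the second factor, only the rotation crossing the cut affects the spectrum. It substitutes $a_0\mapsto(a_0-b_1)/\sqrt2$ and $b_1\mapsto(b_1+a_0)/\sqrt2$. The terms that connect the two sides are then

$$\gamma\,(a_0\wedge a_1+b_0\wedge b_1)-\tfrac12\big(s_0\,b_{-1}\wedge a_1+s_2\,a_0\wedge v+s_1\,b_0\wedge a_2+s_{-1}\,u\wedge b_1\big),$$

where

$$\gamma=\frac{s_0-s_1}{\sqrt8},\qquad u=\frac{a_{-1}-b_{-2}}{\sqrt2},\qquad v=\frac{b_2+a_3}{\sqrt2}.$$

These terms involve three sites on each side, so the two cuts contribute independently. Up to signs of rows and columns, they form two copies of the matrix

$$\begin{pmatrix}\gamma&1/2\\1/2&0\end{pmatrix}.$$

Each cut of each small ring therefore contributes two modes.

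- If $s_0=s_1$, both modes have $4q(1-q)=1/4$. Then $q<0.07$, and their total entropy is $S_+<0.52$.
- If $s_0\ne s_1$, they have $4q(1-q)=(2\pm\sqrt3)/4$. One has $q>1/3$, so their total entropy is $S_->0.63$.

In the original labels, the entanglement entropy of $\Psi_s$ is

$$S=\sum_{x\in I\cup I'}S_{s_xs_{x+t}},\qquad s_xs_{x+t}=(-1)^{|W\cap[x,x+t-1]|}.\tag{13}$$

The entanglement energy of $\Psi_s$ has mean $S$ and is a sum of $4t$ independent bounded terms. By Hoeffding's inequality, the Schmidt terms with $|\mathcal E-S|>w$ have total weight at most

$$\eta=2e^{-cw^2/t}.\tag{14}$$

*The spread of the entropy.* We claim that every interval $\Delta$ of length $|\Delta|\ge1$ satisfies

$$\Pr(S\in\Delta)\le C\,|\Delta|\,\frac{\ln^3t}t.\tag{15}$$

Fix a set $W'$ of odd size less than $J$. For $y\in I$, let $S(y)$ be the value of Eq. (13) for the symmetric difference of $W'$ and $\{y\}$. Moving $y$ to $y+1$ within $I$ changes the parities only for $x=y+1$ and $x=y-t+1$. The first of these lies in $I$, and the second lies outside $I\cup I'$. Hence

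$$S(y+1)-S(y)=\pm(S_--S_+).$$

The sign is fixed by the parity of $|W'\cap[y+1,y+t]|$, so it changes at most $2J$ times. Consequently at most $CJ|\Delta|$ values of $y$ have $S(y)\in\Delta$.

Put $\phi_{W'}(y)=\langle W'|d_y|\Phi\rangle$, where $|W'\rangle$ is a Fock state of the wall fermions. For $y\notin W'$, its squared modulus is the probability of the wall set $W'\cup\{y\}$. Eqs. (11) and (12) therefore imply

$$\Pr(S\in\Delta)\le\frac2t+CJ|\Delta|\sum_{W'}\max_{y\in I}|\phi_{W'}(y)|^2.\tag{16}$$

Any function on $I$ obeys

$$\max_y|\phi(y)|^2\le\frac1t\sum_y|\phi(y)|^2+\sum_{y,\,y+1\in I}|\phi(y+1)-\phi(y)|\,\big(|\phi(y)|+|\phi(y+1)|\big).$$

Sum this over $W'$ and apply the Cauchy–Schwarz inequality with Eq. (10). The sum in Eq. (16) is then at most

$$\bar n+Ct\sqrt{\bar n/\xi^3}\le Ct/\xi^2\le C\ln^2t/t.$$

Since $J\le C\ln t$, this proves Eq. (15).

*The spectrum of the superposition.* It remains to control interference between the terms of Eq. (9). Discard the configurations with more than $J$ walls, whose sum has norm at most $t^{-1/2}$. The number $\kappa$ of remaining configurations satisfies $\ln\kappa\le C\ln^2t$. We can thus choose $w=C\sqrt t\ln t$ in Eq. (14) so that

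$$\kappa\eta\le1/t,\qquad\kappa e^{-w}\le1/t.$$

In each remaining $\Psi_s$, keep only the Schmidt terms with $|\mathcal E-S|\le w$. This changes any partial sum of Eq. (9) by at most $\sqrt\eta\sum_s|\alpha_s|\le t^{-1/2}$. Each truncated vector has rank at most $e^{S+w}$ and Schmidt weights at most $e^{-S+w}$.

The truncated terms with $S\le\ell-2w$ add up to a vector of rank at most $\kappa e^{\ell-w}\le e^\ell$. By orthonormality of the $\Psi_s$,

$$\sqrt{1-F(\ell)}\le\sqrt{\Pr(S>\ell-2w)}+2t^{-1/2}.$$

On the other hand, a unit vector of rank at most $e^\ell$ has overlap at most $e^{-w/2}$ with each truncated $\Psi_s$ for which $S>\ell+2w$. Its overlap with their weighted sum is at most $\sqrt{\kappa e^{-w}}\le t^{-1/2}$. Hence

$$\sqrt{F(\ell)}\le\sqrt{\Pr(S\le\ell+2w)}+3t^{-1/2}.$$

Squaring both inequalities and using Eq. (15), we find for all $\ell$ and all $\lambda\ge0$ that

$$F(\ell+\lambda)-F(\ell)\le C(\lambda+w)\frac{\ln^3t}t+\frac C{\sqrt t}.$$

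We now return to the ring of $N$ sites, where the spectrum $\rho$ is the same. Lemma 2 gives, for every free $\sigma$,

$$\Omega(f\rho,\sigma)\le\frac{Cf\ln^4N}{\sqrt p}+\frac7N.\tag{17}$$

The case $f=1$ proves part (b). For $p<C\ln^8N$, Eq. (17) also holds for the product state, because $\Omega(f\rho,\sigma)\le f$.

For part (c), let $\rho'$ be the spectrum of Appendix A, which has $\Omega(\rho',\sigma)\le C/\sqrt N$. Both $\rho$ and $\rho'$ have rank at most $2^{N/2-1}$. There is therefore a state $\chi$ with spectrum $\rho'$ whose Schmidt vectors are orthogonal to those of $\Psi$ on both sides.

The target $\sqrt f\,\Psi+\sqrt{1-f}\,\chi$ has $f_p\ge f$ and spectrum $f\rho\oplus(1-f)\rho'$. Its overlap with a free $\sigma$ is at most $\Omega(f\rho,\sigma)+\Omega(\rho',\sigma)$, which gives Eq. (8). ∎

## VI. Small longitudinal angles

We next turn to the heuristic argument of Ref. [7]. Smallness of the individual longitudinal angles is not enough to keep the state near the Gaussian manifold. Indeed, the single pulse in Sec. V can be divided among the idle layers, making every longitudinal angle $O(1/p)$ without changing $\Psi$. A weighted sum of the angles does give control.

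**Theorem 3.** *Let $\vartheta_j$ be the distance from $\theta_{j,1}$ to the nearest multiple of $\pi/2$. For every target and all angles,*

$$\sqrt{1-f}\ \ge\ D_\mathcal F(\psi)-\Lambda,\qquad\Lambda=\sum_{j=1}^p\min\{4(p-j),N\}\,\vartheta_j.\tag{18}$$

*The coefficient of $\Lambda$ cannot be replaced by any constant below $2/\pi$.*

*Proof.* Round each $\theta_{j,1}$ to the nearest multiple of $\pi/2$. As observed in Ref. [7], the rounded pulses are powers of $\prod_xZ_x$ up to phases. They can be moved to the end of the circuit by reversing the signs of some $H_2$ pulses. The rounded circuit thus has the spectrum of a Gaussian state, and $D_\mathcal F=0$.

Remove the gates outside the light cones from both circuits. What remains differs in at most $\min\{4(p-j),N\}$ single-site gates of layer $j$, each by at most $\vartheta_j$ in norm. The two outputs are therefore within trace distance $\Lambda$.

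Between two states, $D_\mathcal F$ changes by at most their trace distance, since neither the partial trace nor the passage to ordered spectra increases that distance. So $D_\mathcal F(\psi(\boldsymbol\theta))\le\Lambda$. The target is at trace distance $\sqrt{1-f}$ from $\psi(\boldsymbol\theta)$, and Eq. (18) follows.

For the last claim, let $N$ be a large multiple of four, and write $|\pm\rangle=(|{\uparrow\cdots\uparrow}\rangle\pm|{\downarrow\cdots\downarrow}\rangle)/\sqrt2$. The choice $g(\cos\frac k2)=\cos\frac k2\cos\frac{Nk}2$ in Eq. (4) prepares $|+\rangle$ in $N/2$ layers [4]. A longitudinal angle $\pi/(4N)$ turns it into $(|+\rangle+i|-\rangle)/\sqrt2$.

Now apply $V_{N/2}(\pi/16)$, for a total depth $3N/2$ and $\Lambda=\pi/4$. Since $G_{-N/2}=-\Pi\,G_{N/2}$, the output is

$$\frac{|+\rangle+i\chi}{\sqrt2},\qquad\chi=e^{i\pi G_{N/2}/8}|-\rangle.\tag{19}$$

The Gaussian state $\chi$ has two-form

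$$\frac12\sum_x(b_x+a_{x+N/2})\wedge(a_{x+1}-b_{x+1+N/2}).$$

In the block within $A$, all but four rows have squared norm $1/2$. The mean of $(1-2q_j)^2$ is therefore at most $1/2+2/N$. By the inequality of the means, the largest Schmidt weight $\prod_j(1-q_j)$ of $\chi$ is at most $e^{-c_1N}$ for a constant $c_1>0$.

The Eckart–Young theorem then gives $F(\ell)=\frac12+O(e^{-c_1N/4})$ for the state (19), throughout $\ln2\le\ell\le c_1N/2$. No window of width $C\sqrt N\ln N$ spans this range. Lemma 2 gives $D_\mathcal F\ge\frac12-O(1/N)$. Taking this state as the target, we have $f=1$ and $D_\mathcal F/\Lambda\ge2/\pi-O(1/N)$. ∎

In particular, any circuit with $\Lambda\le D_\mathcal F/2$ has infidelity at least $D_\mathcal F^2/4$. Eq. (18) contains no unspecified constants, and at fixed depth its weights stay bounded as $N$ grows. It can therefore be applied directly to the angles returned by an optimizer.

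## VII. Conclusions

We have shown that the interaction distance of a target limits the QAOA fidelity through $f\le C\sqrt p\,(1-D_\mathcal F)$. Up to a factor $\ln^4N$, no stronger limit in terms of $p$ and $D_\mathcal F$ holds, even for the three-step Ising protocol. For smaller interaction distances a limit arises once the weighted longitudinal angle $\Lambda$ is below $D_\mathcal F$. We have also found the range of $D_\mathcal F$, which is much wider than was conjectured.

Theorems 1 and 2 are asymptotic, and our extremal ground states belong to Hamiltonians whose range grows with $p$. These theorems neither derive nor contradict the correlation seen in Ref. [7] across the phase diagrams of small short-range chains. Whether that correlation persists at large $N$ remains open, as does the removal of the logarithms in Eq. (7).

## Appendix A: Maximal interaction distance

Here we construct a spectrum $\rho'$ of rank at most $2^{N/2-1}$ with $\Omega(\rho',\sigma)\le C/\sqrt N$ for every free $\sigma$ with at most $N$ modes. We may assume that $N$ is large.

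Let $m=\lfloor\sqrt{N/2-2}\rfloor$. The spectrum consists of $m$ flat bands of weight $1/m$. Band $i$ has $2^{im}$ entries, with entanglement energy $y_i=im\ln2+\ln m$. For any pairing and any $w\ge0$, its contribution $\Omega_i$ to the overlap satisfies $\Omega_i\le1/m$ and

$$\Omega_i\le\frac{e^{-w}}m+\mathbb E\big[\min(1,e^{\mathcal E-y_i})\,\mathbf 1_{\mathcal E\le y_i+w}\big].\tag{A1}$$

The first term accounts for partners smaller than $e^{-y_i-w}$, and the second for all others.

Let $\bar y$ and $v$ be the mean and variance of $\mathcal E$. We first show that

$$\Pr(y\le\mathcal E\le y+1)\le\frac{C\sqrt N}{(y-\bar y)^2}\qquad\text{for }|y-\bar y|\ge2.\tag{A2}$$

For $v<3$ this follows from Chebyshev's inequality. Otherwise, since each mode has variance below one, we can divide the modes into two groups, each of variance at least $v/3$.

Write $Q(T;\lambda)=\sup_y\Pr(y\le T\le y+\lambda)$. For independent $T_j$ and $0<\lambda_j\le1$, the Kolmogorov–Rogozin inequality [17] states that

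$$Q\Big(\sum_jT_j;1\Big)\le C\Big(\sum_j\lambda_j^2\,[1-Q(T_j;\lambda_j)]\Big)^{-1/2}.$$

Apply it to the modes with $\epsilon_j>0$ in one group, taking $T_j=\epsilon_jn_j$ and $\lambda_j=\frac12\min(\epsilon_j,1)$. This gives $Q\le Cv_0^{-1/2}$, where $v_0=\sum_jq_j\min(\epsilon_j,1)^2$. By the Cauchy–Schwarz inequality and $q_j\le e^{-\epsilon_j}$,

$$\frac v3\le\sum_jq_j\epsilon_j^2\le\sqrt{v_0}\,\Big(\sum_jq_j\epsilon_j^2\max(\epsilon_j,1)^2\Big)^{1/2}\le C\sqrt{v_0N}.$$

Each group therefore has $Q\le C\sqrt N/v$.

If $\mathcal E\in[y,y+1]$, one group deviates from its mean by at least $|y-\bar y|/4$. This has probability at most $16v/(y-\bar y)^2$. Given its value, the other group must fall in a prescribed unit interval. Multiplying the two bounds proves Eq. (A2).

Now write $|y_i-\bar y|=um$. At most three bands have $u<1$, and together they contribute at most $3/m$. For $u\ge1$, take $w=2\ln(1+u)\le um/4$ in Eq. (A1). The range $\mathcal E<y_i-um/2$ contributes at most $e^{-um/2}$. Covering the rest by unit intervals and using Eq. (A2), we get

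$$\Omega_i\le\frac1{m(1+u)^2}+e^{-um/2}+\frac{C(w+1)\sqrt N}{u^2m^2}\le\frac{C\ln(2+u)}{m\,u^2}.$$

On each side of $\bar y$, the values of $u$ are spaced by $\ln2$. The sum over bands is thus at most $C/m\le C/\sqrt N$. ∎

## Appendix B: Unrestricted number of modes

Given $\rho$, introduce one mode for each nonzero eigenvalue, with $e^{-\epsilon_k}=\rho_k$. The singly occupied entries of $\sigma$ are $\rho_k/\prod_j(1+\rho_j)$, which lie between $\rho_k/e$ and $\rho_k$. Hence $D_\mathcal F^\infty\le1-1/e$.

We now show that this is sharp. The constant is the largest probability that a Poisson variable equals one, as in the anti-concentration bounds of Ref. [18].

Take $m$ flat bands of weight $1/m$, where band $i$ has $\lceil e^{2^iL}\rceil$ entries. Its energy obeys $y_i/L\to2^i$ as $L\to\infty$. Eq. (A1) with $w=\sqrt L$ gives

$$\Omega\le\sum_{i=1}^m\min\Big\{\frac1m,\ \Pr\big(|\mathcal E-y_i|\le\sqrt L\big)\Big\}+2me^{-\sqrt L}.\tag{B1}$$

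Fix $m$, and consider any sequence $L\to\infty$ with free spectra along which $\Omega$ converges. Put $R=2^m+1$ and

$$T_L=\mathcal E_0/L+\sum_j\min(\epsilon_j/L,R)\,n_j.$$

This agrees with $\mathcal E/L$ whenever either is below $R$, and its variance is at most $R\,\mathbb ET_L$. If the means are unbounded, Chebyshev's inequality and Eq. (B1) give $\lim\Omega=0$. Otherwise a subsequence converges in distribution to a variable $T$.

For any $\delta>0$, each random summand of $T_L$ exceeds $\delta$ with probability at most $e^{-\delta L}$. Khintchine's theorem [17] states that a limit of shifted sums of such uniformly negligible independent terms is infinitely divisible. Thus, for every $k\ge2$, we can write $T=T_1+\dots+T_k$ with independent, identically distributed terms.

By Eq. (B1) and weak convergence,

$$\lim\Omega\le\sum_i\min\{1/m,\Pr(T=2^i)\}=\mathbb E\,h(T).$$

Here $h$ is supported on $\mathcal B=\{2,4,\dots,2^m\}$, with $0\le h\le1$ and $h(b)\Pr(T=b)\le1/m$.

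Call a value *heavy* if $T_1$ takes it with probability greater than $\delta$, and *light* otherwise. There are at most $1/\delta$ heavy values. Let $\beta$ be their total probability. We split $\mathbb E\,h(T)$ into three cases.

1. *All $T_j$ are heavy.* Then $T$ lies in a set of at most $\delta^{-k}$ points, and the contribution is at most $\delta^{-k}/m$.

2. *Exactly one is light.* This has probability $k(1-\beta)\beta^{k-1}\le(1-1/k)^{k-1}$.

3. *At least two are light.* Fix a pair $x,y$ of the variables and condition on the sum $z$ of the others. Let $\iota(x,y)$ indicate that $x$ and $y$ are light and $x+y+z\in\mathcal B$. For independent copies $x',y'$, two applications of the Cauchy–Schwarz inequality give
$$(\mathbb E\,\iota)^4\le\mathbb E\,[\iota(x,y)\,\iota(x',y)\,\iota(x,y')\,\iota(x',y')].$$
A sum of two powers of two determines its summands. The product therefore vanishes unless $x=x'$ or $y=y'$. As these values are light, its expectation is at most $2\delta$.

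Adding the three cases, and summing over pairs in the third,

$$\lim\Omega\le\frac{\delta^{-k}}m+\Big(1-\frac1k\Big)^{k-1}+k^2(2\delta)^{1/4}.$$

This bound does not depend on the sequence of free spectra. Choosing $k$ large, then $\delta$ small, and then $m$ large brings it arbitrarily close to $1/e$. Hence $\sup D_\mathcal F^\infty=1-1/e$, which completes the proof of Theorem 1. ∎
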